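\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\alp}{\bm{\alpha}}
\newcommand{\gH}{\mathfrak{H}_\Lambda}
\newcommand{\gS}{\mathfrak{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Qnl}{Q_{\rm nl}}
\newcommand{\rnl}{\rho_{\rm nl}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!| #1|\!|\!|}
\DeclareMathOperator{\tr}{tr}

\title{The Far Field of a Screened Charge in the Dirac Sea\\ at Positive Temperature}
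\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how fast an external charge is screened by the Dirac sea at positive temperature, in the Hartree-Fock model of Hainzl, Lewin and Seiringer. These authors showed, in the absence of the exchange term, that the total potential is integrable. We prove that for a localized charge it is $O(|x|^{-4})$, we compute the term of order $|x|^{-4}$, and we show that this term is generically not zero. The results hold with and without exchange, for every coupling constant, positive temperature and ultraviolet cut-off, and for external charges of any strength.
\end{abstract}

\tableofcontents

\section*{Introduction}\addcontentsline{toc}{section}{Introduction}

The Bogoliubov-Dirac-Fock (BDF) model \cite{CI} is the Hartree-Fock approximation of Quantum Electrodynamics without photons. Its zero temperature theory was developed in \cite{BBHS,HLS1,HLS2,HLSo,GLS}, and Hainzl, Lewin and Seiringer \cite{HLSei} carried it over to temperatures $T>0$. Let $D^0=-i\alp\cdot\nabla+\beta$ be the free Dirac operator, restricted to momenta $|p|\leq\Lambda$. In the field of an external charge density $\nu$, an equilibrium state is a solution of
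\begin{equation}\label{intro_scf}
\gamma=-\frac12\tanh\frac{D_\gamma}{2T},\qquad D_\gamma=D^0+V-\lambda\frac{\gamma(x,y)}{|x-y|},\qquad V=\alpha(\rho_\gamma-\nu)\ast\frac1{|x|}.
\end{equation}
Here $\gamma+1/2$ is the one-particle density matrix, $\rho_\gamma$ is the charge density and $\alpha>0$ is the bare fine structure constant. The Hartree-Fock model corresponds to $\lambda=\alpha$, and the \emph{reduced} model, which has no exchange term, to $\lambda=0$. We allow any $\lambda\geq0$ in order to treat both at once.

For the reduced model, \cite[Thm.~3]{HLSei} establishes \emph{Debye screening}: if $\nu$ is integrable and has finite Coulomb energy, then $V\in L^1(\R^3)$ and the sea carries exactly the charge $\int\nu$. The proof uses explicit formulas, in the manner of \cite{GLS}, to show that the linear response kernel is $O(|x|^{-4})$. No rate of decay is given for the solution of the nonlinear equation. For the model with exchange and $\alpha<4/\pi$, the same paper constructs the free vacuum and bounds the free energy from below. It leaves the existence of a minimizer open and conjectures that screening persists.

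Later, Levitt \cite{Levitt} studied small defects in a non-relativistic crystal at $T>0$, without exchange and without cut-off, and obtained decay faster than any power. Borrelli and Morellini \cite{BM} constructed a Pauli-Villars regularized free energy of the Dirac field in an electromagnetic field, with a view to the study of screening; see also the review \cite{Mor}.

\bigskip

In this paper we find the exact behavior of $V$ at infinity. Assume that $\nu(x)=o(|x|^{-4})$. We prove that for every finite energy solution of \eqref{intro_scf} and every direction $\omega$,
\begin{equation}\label{intro_tail}
V(r\omega)=\frac{c\,a(\omega)+c'\,{\rm Re}\big(b(\omega)e^{2i\Lambda r}\big)}{r^4}+o(r^{-4}),\qquad r\to\infty .
\end{equation}
The constants $c,c'>0$ are given explicitly in terms of the free vacuum $\gamma^0$. The amplitudes $a$ and $b$ are read off from the kernel of $\gamma-\gamma^0$ at the momenta $\pm\Lambda\omega$. We show that $b(\omega)\neq0$ for the minimizers associated with an open and dense set of $\nu$'s, and that $a(\omega)\neq0$ for weak sources with nonzero total charge. The exponent $4$ is therefore optimal. The sphere $|p|=\Lambda$ acts like a Fermi surface which is not smoothed by the temperature, and the second term in \eqref{intro_tail} is analogous to Friedel's oscillations \cite{Friedel}. No smallness condition on $\alpha$, $\lambda$ or $\nu$ is needed for \eqref{intro_tail}. In particular the screening conjectured in \cite{HLSei} follows.

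The main difficulty is that the cut-off projection has a kernel which decays only like $|x-y|^{-2}$, so that it is not integrable. The linear response with exchange is an infinite series of ladder diagrams, and each rung contains this projection again. We use that a product of $n$ shifted cut-offs is the characteristic function of an intersection of $n$ balls, whose Fourier transform is bounded by $Cn^2|x|^{-2}$. The polynomial loss in $n$ is compensated by a geometric gain, which comes at every coupling from the equation for the mass of the free vacuum. The nonlinear terms are then treated by compactness.

Two ideas behind this gain come from elsewhere. In BCS theory, a positive solution of the gap equation, combined with a relative entropy inequality, yields the stability of the translation-invariant state \cite{FHSS,HS,DGHL}. The domination of all two-particle channels by a single one through the Cauchy-Schwarz inequality is familiar from Weingarten's mass inequalities \cite{Wein}.

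\bigskip

Section \ref{sec:model} is preparatory. It recalls the model and provides the free vacuum and the minimizers in the range of parameters that we need. Our results are stated in Section \ref{sec:results} and proved in Section \ref{sec:proofs}. The appendix deals with intersections of balls.

\section{The Bogoliubov-Dirac-Fock free energy}\label{sec:model}

\subsection{Notation and relative entropy}

We fix $\alpha,T,\Lambda>0$ and $\lambda\geq0$. All constants may depend on these numbers. Let $B$ be the closed ball $\{|p|\leq\Lambda\}$, let $\Pi=\one_B(-i\nabla)$ and $\gH=\Pi L^2(\R^3,\C^4)$. Operators on $\gH$, and functions on $B$ or $B\times B$, are extended by zero. We write $\gS_p$ for the Schatten classes and $\jb x=(1+|x|^2)^{1/2}$. Our Fourier transforms of functions and kernels are
$$\widehat f(k)=\int f(x)e^{-ik\cdot x}dx,\qquad \widehat Y(p,q)=\iint e^{-ip\cdot x}\,Y(x,y)\,e^{iq\cdot y}dx\,dy,$$
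and $\check f$ is the inverse transform. Define $\delta_x:\C^4\to\gH$ by $\delta_xe=\check\one_B(\cdot-x)e$, so that $\delta_x^*\psi=\psi(x)$. A bounded operator $Y$ on $\gH$ has the bounded kernel $Y(x,y)=\delta_x^*Y\delta_y$ and the density $\rho_Y(x)=\tr_{\C^4}Y(x,x)$. The map $Y\mapsto\rho_Y$ is bounded from $\gS_2$ to $L^2$, its adjoint is $f\mapsto\Pi f\Pi$, and
\begin{align}
\widehat{\rho_Y}(k)&=(2\pi)^{-3}\int\tr_{\C^4}\widehat Y(q+k,q)\,dq,\label{rho_hat}\\
\|\Pi f\Pi\|_{\gS_2}^2&=(2\pi)^{-6}\int|B\cap(B+k)|\,|\widehat f(k)|^2dk.\label{HS_pot}
\end{align}
The Coulomb space $\cC$ is the real Hilbert space with scalar product
$$D(f,f')=\frac1{2\pi^2}\int\frac{\overline{\widehat f(k)}\,\widehat{f'}(k)}{|k|^2}\,dk .$$
We shall often use that
\begin{equation}\label{lip}
\|f(A)-f(A')\|_{\gS_2}\leq{\rm Lip}(f)\,\|A-A'\|_{\gS_2}
\end{equation}
for self-adjoint $A,A'$ and a function $f$ which is Lipschitz on an interval containing their spectra \cite{BS}.

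Let
$$s(x)=(\tfrac12+x)\ln(\tfrac12+x)+(\tfrac12-x)\ln(\tfrac12-x),\qquad g(t)=-\tfrac12\tanh\frac t{2T}.$$
Then $g$ is the inverse function of $-Ts'$. For self-adjoint $\gamma,\gamma'$ with $\|\gamma\|<1/2$, $\|\gamma'\|\leq1/2$ and $R=\gamma'-\gamma\in\gS_2$, the relative entropy is defined in \cite{HLSei} by
\begin{equation}\label{def_H}
H(\gamma',\gamma)=\int_{-1}^1\tr\left(\frac2{1+2t\gamma}\,R\,\frac{1-|t|}{1+2t\gamma'}\,R\,\frac1{1+2t\gamma}\right)dt.
\end{equation}
By \cite[Thm.~1 and Appendix]{HLSei}, it is convex in $\gamma'$, and
\begin{equation}\label{H_trace}
H(\gamma',\gamma)=\tr\big(s(\gamma')-s(\gamma)-R\,s'(\gamma)\big)\qquad\text{if }R\in\gS_1.
\end{equation}
Dominated convergence in \eqref{def_H} shows that $H$ is jointly continuous for the $\gS_2$ distance. The next two facts also go back to \cite{HLSei}. We need the first one with its full constant.

\begin{lemma}\label{lem:H}
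Let $K_\gamma=Ts'(\gamma)/(2\gamma)\geq2T$. Then
\begin{equation}\label{klein}
TH(\gamma',\gamma)\geq\|K_\gamma^{1/2}R\|_{\gS_2}^2.
\end{equation}
If $\gamma^0$ is self-adjoint, $\|\gamma^0\|<1/2$ and $\gamma-\gamma^0\in\gS_2$, then
\begin{equation}\label{three}
H(\gamma',\gamma^0)=H(\gamma,\gamma^0)+H(\gamma',\gamma)+\tr\big(R\,(s'(\gamma)-s'(\gamma^0))\big).
\end{equation}
\end{lemma}

\begin{proof}
Since \eqref{def_H} and \eqref{H_trace} agree for numbers, $H(\gamma',\gamma)$ is the integral of the quotient $(s(x)-s(y)-s'(y)(x-y))/(x-y)^2$ against the positive measure $I\times I'\mapsto\|\one_I(\gamma')R\,\one_{I'}(\gamma)\|_{\gS_2}^2$. By its Taylor series, $s(x)$ is a convex function of $x^2$. Hence $s(x)-s(y)\geq(x^2-y^2)s'(y)/(2y)$, which says that the quotient is at least $s'(y)/(2y)$. This proves \eqref{klein}.

If $\gamma-\gamma^0$ and $\gamma'-\gamma^0$ have finite rank, \eqref{three} follows from \eqref{H_trace}. In general, replace $\gamma'$ by $\gamma^0+t(\gamma'-\gamma^0)$ with $t<1$, approximate both differences by finite rank operators, and use \eqref{lip} and the continuity of $H$.
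\end{proof}

\subsection{The free vacuum}

Let $U_l=\Pi e^{il\cdot x}\Pi$, which vanishes for $|l|\geq2\Lambda$, and
$$w(l)=\frac{\lambda}{2\pi^2|l|^2}\one(|l|\leq2\Lambda)\ \in L^1\cap L^{4/3}.$$
The exchange operator and the exchange energy are
$$\cR Y=\int w(l)\,U_lYU_l^*\,dl,\qquad X(Y)=\jb{Y,\cR Y}_{\gS_2}=\lambda\iint\frac{\tr_{\C^4}|Y(x,y)|^2}{|x-y|}dx\,dy.$$
Thus $\cR Y$ is the compression to $\gH$ of the kernel $\lambda Y(x,y)/|x-y|$. The map $\cR$ is bounded on every $\gS_p$ and non-negative on $\gS_2$. Up to a factor $(2\pi)^{-3}$, the free energy per unit volume of a translation-invariant state $-1/2\leq\gamma(p)\leq1/2$ is
$$\mathcal T(\gamma)=\int_B\tr_{\C^4}\Big(D^0\gamma-\tfrac12\gamma\,(w\ast\gamma)+Ts(\gamma)\Big)dp.$$

\begin{prop}[{\bf The free vacuum}]\label{prop:vac}
The functional $\mathcal T$ has a unique minimizer $\gamma^0$. It satisfies
$$\gamma^0=g(\cD),\qquad \cD:=D^0-w\ast\gamma^0=d_1(|p|)\,\alp\cdot p+d_0(|p|)\,\beta\qquad\text{on }B,$$
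where $d_0,d_1\geq1$ are absolutely continuous on $[0,\Lambda]$. The positive scalar functions $K=K_{\gamma^0}=|\cD|\coth(|\cD|/2T)$ and $u=d_0/(2K)$ satisfy
\begin{equation}\label{gap}
w\ast u=2Ku-1\qquad\text{on }B,
\end{equation}
and for every $R\in\gS_2$, self-adjoint or not,
\begin{equation}\label{hardy}
\|K^{1/2}R\|_{\gS_2}^2\geq\tfrac12X(R)+\|R\|_{\gS_2}^2.
\end{equation}
\end{prop}

For $\lambda<4/\pi$, this is the vacuum of \cite[Thm.~4]{HLSei}. The restriction on the coupling comes there from Kato's inequality, which \eqref{hardy} replaces.

\begin{proof}
As in \cite{HLSo,HLSei}, consider the functions $\gamma(p)=-u(|p|)\beta-u_1(|p|)\alp\cdot p/|p|$ with $u,u_1\geq0$ and $u^2+u_1^2\leq1/4$. Those which are continuous form a closed bounded convex subset of $C(B)$. The function $w$ is radial, and $w(p-q)\geq w(p+q)$ when $p\cdot q\geq0$. Hence $D^0-w\ast\gamma=d_1\alp\cdot p+d_0\beta$ with $d_0=1+w\ast u$ and $d_1\geq1$. The map $\gamma\mapsto g(D^0-w\ast\gamma)$ therefore preserves this set. It is continuous and compact because $w\in L^1$, so Schauder's theorem gives a fixed point $\gamma^0$. Since $g(\cD)=-\cD/(2K)$, we have $u=d_0/(2K)\in(0,1/2)$, and \eqref{gap} follows.

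On $B$, convolution with $w$ is a multiple of $(-\Delta_p)^{-1/2}$. This operator gains one derivative locally, and $g$ preserves $H^j_{\rm loc}\cap L^\infty$. Thus $\cD$ belongs to $H^1(B)$ and, by induction, it is smooth in the interior of $B$. So $d_0$ and $d_1$ are smooth on $[0,\Lambda)$ and in $H^1$ near $\Lambda$.

In Fourier space, $X(R)$ is the integral of $(2\pi)^{-6}w(l)\tr_{\C^4}\widehat R(p,q)^*\widehat R(p-l,q-l)$. We bound the trace by
$$\frac{u(p-l)}{2u(p)}\tr_{\C^4}|\widehat R(p,q)|^2+\frac{u(p)}{2u(p-l)}\tr_{\C^4}|\widehat R(p-l,q-l)|^2$$
and use $(w\ast u)/u=2K-1/u\leq2K-2$. This gives \eqref{hardy}. Finally, for a translation-invariant $\gamma=\gamma^0+R$ we have
$$\mathcal T(\gamma)-\mathcal T(\gamma^0)=\int_B\Big(TH(\gamma(p),\gamma^0(p))-\tfrac12\tr_{\C^4}R\,(w\ast R)\Big)dp\geq\int_B\tr_{\C^4}R(p)^2dp$$
by \eqref{klein} and the same bound. Hence $\gamma^0$ is the unique minimizer.
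\end{proof}

\subsection{The external field case}

From now on $Q=\gamma-\gamma^0$. For $\nu\in\cC$, the BDF free energy of \cite{HLSei} is
$$\cF_\nu(\gamma)=TH(\gamma,\gamma^0)-\tfrac12X(Q)-\alpha D(\nu,\rho_Q)+\frac\alpha2D(\rho_Q,\rho_Q)$$
on the set $\cK_C=\{\gamma=\gamma^*\ |\ \|\gamma\|\leq1/2,\ Q\in\gS_2,\ \rho_Q\in\cC\}$. The precise form of \eqref{intro_scf} is
\begin{equation}\label{scf}
\gamma=g(\cD+W),\qquad W=\Pi V\Pi-\cR Q,\qquad V=\alpha(\rho_Q-\nu)\ast|\cdot|^{-1}.
\end{equation}
Note that $\|\Pi V\Pi\|\leq C\|V\|_{L^6}\leq C\|\rho_Q-\nu\|_\cC$.

\begin{prop}[{\bf Minimizers}]\label{prop:min}
Let $\nu\in\cC$. On $\cK_C$ we have
\begin{equation}\label{coercive}
\cF_\nu(\gamma)\geq\|Q\|_{\gS_2}^2+\frac\alpha2\|\rho_Q-\nu\|_\cC^2-\frac\alpha2\|\nu\|_\cC^2.
\end{equation}
Every minimizing sequence has a subsequence along which $Q_n\to Q$ in $\gS_2$ and $\rho_{Q_n}\to\rho_Q$ in $\cC$, where $\gamma^0+Q$ is a minimizer. Every minimizer solves \eqref{scf}.
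\end{prop}

\begin{proof}
Let $E(Q)=TH(\gamma^0+Q,\gamma^0)-X(Q)/2$. By \eqref{klein} and \eqref{hardy}, $E(Q)\geq\|Q\|_{\gS_2}^2$, which is \eqref{coercive}.

We show that $E$ is weakly lower semi-continuous. Let $R_n=Q_n-Q\rightharpoonup0$ in $\gS_2$, and assume first that $\|\gamma\|<1/2$. The operator $A=K^{-1/2}K_\gamma^{1/2}$ is invertible and $A-1$ is compact. By \eqref{three}, \eqref{klein} and \eqref{hardy},
\begin{align*}
E(Q_n)-E(Q)&\geq\|K^{1/2}AR_n\|_{\gS_2}^2-\tfrac12X(R_n)+o(1)\\
&\geq\|AR_n\|_{\gS_2}^2+\tfrac12X(AR_n)-\tfrac12X(R_n)+o(1).
\end{align*}
We claim that $X(A'R_n)\to0$ for every compact $A'$. As $X^{1/2}$ is a continuous semi-norm on $\gS_2$, it suffices to treat $A'$ of rank one. Then $A'R_n=|\varphi\rangle\langle\psi_n|$ with $\psi_n\rightharpoonup0$ in $\gH$, so $\psi_n\to0$ in $L^2_{\rm loc}$. The claim follows because $|\varphi|^2\ast|x|^{-1}$ is bounded and tends to zero at infinity. Taking $A'=A-1$, we obtain
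\begin{equation}\label{lsc}
E(Q_n)-E(Q)\geq\|A(Q_n-Q)\|_{\gS_2}^2+o(1).
\end{equation}
If $\|\gamma\|=1/2$, we apply this to $tQ_n$ with $0<t<1$. Convexity of $H$ gives $E(Q_n)\geq E(tQ_n)-C(1-t)$, and $E(tQ)\to E(Q)$ as $t\to1$. So $\liminf E(Q_n)\geq E(Q)$ in all cases. By \eqref{coercive}, every minimizing sequence now has a subsequence which converges weakly to a minimizer, with $\rho_{Q_n}\rightharpoonup\rho_Q$ in $\cC$.

Let $\gamma$ be any minimizer. If $\pm1/2$ is in its spectrum, it is an isolated eigenvalue of finite multiplicity. Let $\varphi$ be a normalized eigenvector. Formulas \eqref{three} and \eqref{H_trace}, with $\gamma\one(|\gamma|<1/2)$ as the intermediate state, give
$$\cF_\nu(\gamma\mp t|\varphi\rangle\langle\varphi|)-\cF_\nu(\gamma)=Tt\ln t+O(t)<0$$
for small $t>0$, which is impossible. Hence $\|\gamma\|<1/2$. Using \eqref{three} to differentiate in finite rank directions, we find $Ts'(\gamma)-Ts'(\gamma^0)+W=0$, which is \eqref{scf}. Finally, along the subsequence above, both $E(Q_n)$ and $\|\rho_{Q_n}-\nu\|_\cC$ must converge to their values at the limit. Together with \eqref{lsc}, this gives the strong convergence.
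\end{proof}

\section{Debye screening}\label{sec:results}

\subsection{Pointwise bounds}

Our first theorem bounds $V$ by the potential of $|\nu|$ for an interaction in which the Coulomb kernel is replaced by the first of the two functions
$$\kappa(x)=|x|^{-1}\jb x^{-3},\qquad\kappa_0(x)=\jb x^{-4}.$$
It applies to all solutions of \eqref{scf}, whether or not they are minimizers.

\begin{thm}[{\bf Rate of screening}]\label{thm:bound}
Let $\alpha,T,\Lambda>0$, $\lambda\geq0$ and $\nu\in\cC\cap L^1(\R^3)$. Let $\gamma\in\cK_C$ solve \eqref{scf}. Then $Q\in\gS_1$, $\tr Q=\int\nu$, and $\widehat Q$ is continuous on the closed set $B\times B$. There is a constant $C$, depending on the solution, such that
\begin{equation}\label{main_bound}
|V|\leq C\big(\kappa_0+\kappa\ast|\nu|\big),\qquad|Q(x,y)|^2\leq CF_0(x)F_0(y),
\end{equation}
where $F_0=\kappa_0+\kappa_0\ast|\nu|$. In particular, if $\nu(x)=O(|x|^{-4})$ at infinity, then
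$$V(x)=O(|x|^{-4}),\qquad|\rho_Q(x)|\leq C\jb x^{-4},\qquad|Q(x,y)|\leq C\jb x^{-2}\jb y^{-2}.$$
\end{thm}

\subsection{The far field}

To describe the leading term, we introduce the radial scalar functions on $B$
$$\ell=-g'(\cD)=\frac1{4T\cosh^2(|\cD|/2T)},\qquad\Gamma_0=1,\qquad\Gamma_{j+1}=w\ast(\ell\,\Gamma_j),\qquad\Gamma=\sum_{j\geq0}\Gamma_j.$$
Since $\ell\leq1/(2K)$, we have $1+w\ast(\ell d_0)\leq1+w\ast u=d_0$. By induction the partial sums are at most $d_0$, so $1\leq\Gamma\leq d_0$. The function $\Gamma$ is the vertex correction due to exchange, and $\Gamma=1$ in the reduced model. We write $\ell_\Lambda$ and $\Gamma_\Lambda$ for the values at $|p|=\Lambda$, and
$$\chi_0=\frac4{(2\pi)^3}\int_B\ell(p)\Gamma(p)\,dp>0.$$
For a solution as in Theorem \ref{thm:bound} and a unit vector $\omega$, we define
$$a(\omega)=\tr_{\C^4}\big(\widehat Q(\Lambda\omega,\Lambda\omega)+\widehat Q(-\Lambda\omega,-\Lambda\omega)\big),\qquad b(\omega)=\tr_{\C^4}\widehat Q(\Lambda\omega,-\Lambda\omega).$$

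\begin{thm}[{\bf Far field}]\label{thm:tail}
In the setting of Theorem \ref{thm:bound}, assume that $\nu(x)=o(|x|^{-4})$ at infinity. Then $V$ is continuous for large $|x|$. For every unit vector $\omega$, as $r\to\infty$,
\begin{equation}\label{tail_V}
\boxed{\ r^4\,V(r\omega)=\frac{\Lambda^2\,\Gamma_\Lambda}{16\pi^4\chi_0}\,a(\omega)+\frac\alpha{8\pi^3}\,{\rm Re}\big(b(\omega)e^{2i\Lambda r}\big)+o(1)\ }
\end{equation}
and
\begin{equation}\label{tail_rho}
r^4\rho_Q(r\omega)=\frac{\Lambda^2}{8\pi^4}\,{\rm Re}\big(b(\omega)e^{2i\Lambda r}\big)+o(1).
\end{equation}
\end{thm}

Thus $V(r\omega)=o(r^{-4})$ if and only if $a(\omega)=b(\omega)=0$. The next result shows that this is exceptional.

\begin{thm}[{\bf Optimality of the rate}]\label{thm:opt}
Let $\omega$ be a unit vector.

\smallskip\noindent
(i) The set of $\nu$ for which every minimizer of $\cF_\nu$ has $b(\omega)\neq0$ is open and dense in $\cC\cap L^1(\R^3)$.

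\smallskip\noindent
(ii) Let $\nu\in\cC\cap L^1(\R^3)$ and $Z=\int\nu$. As $t\to0$, the minimizers of $\cF_{t\nu}$ satisfy, uniformly in $\omega$,
$$a(\omega)=\frac{8\,\ell_\Lambda\Gamma_\Lambda}{\chi_0}\,Zt+O(t^2).$$
\end{thm}

\begin{remark}
The space $C_c^\infty$ is dense in $\cC\cap L^1$. By (i), any external charge can therefore be approximated by smooth, compactly supported ones for which neither $V$ nor $\rho_Q$ is $o(|x|^{-4})$. By (ii), the non-oscillating tail of a weak source has the sign opposite to that of the bare potential $-\alpha Zt/|x|$.
\end{remark}

\begin{remark}
The tail is produced by the sharp cut-off, and its amplitude may be very small: $\ell_\Lambda\leq T^{-1}e^{-\Lambda/T}$. We make no claim of uniformity in $\Lambda$. Nor do we discuss the uniqueness of minimizers when $\lambda>0$, which our results do not require.
\end{remark}

\section{Proofs}\label{sec:proofs}

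\subsection{Proof of Theorem \ref{thm:bound}}

\paragraph{Step 1. The potential is in $L^2$.}
Since $W$ is bounded, $\|\gamma\|<1/2$. We have $W=-T(s'(\gamma)-s'(\gamma^0))$, so \eqref{lip} gives $\|W\|_{\gS_2}\leq C\|Q\|_{\gS_2}$, where $C$ depends only on an upper bound for $\|W\|$. Hence $\Pi V\Pi=W+\cR Q\in\gS_2$. We use \eqref{HS_pot} for $|k|\leq\Lambda$ and the definition of $V$ for $|k|\geq\Lambda$, and obtain
\begin{equation}\label{V_L2}
\|V\|_{L^2}\leq C\big(\|\Pi V\Pi\|_{\gS_2}+\|\rho_Q-\nu\|_\cC\big)<\infty.
\end{equation}

\paragraph{Step 2. The ladder series.}
Let $\zeta$ run over $i\pi T(2\mathbb Z+1)$. The partial fraction expansion of $\tanh$ gives
\begin{equation}\label{matsubara}
g(t)=-T\sum_\zeta\frac1{t-\zeta},\qquad T\sum_\zeta\frac1{|t-\zeta|^2}=\frac{\tanh(t/2T)}{2t},
\end{equation}
where the first sum is taken symmetrically. Let $G_\zeta=(\cD-\zeta)^{-1}$ and $G^W_\zeta=(\cD+W-\zeta)^{-1}$ on $\gH$. For a bounded family $Y=(Y_\zeta)$ of operators, possibly constant, put
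$$\cL Y=-T\sum_\zeta G_\zeta Y_\zeta G_\zeta.$$
By the resolvent formula,
\begin{equation}\label{resolvent}
Q=T\sum_\zeta G^W_\zeta WG_\zeta=\cL\big(-\Pi V\Pi+WG^W_\zeta W\big)+\cL\cR Q.
\end{equation}

We want to iterate this equation. Let $\xi=(\zeta_0,\dots,\zeta_n;k_1,\dots,k_n)$ with $k_j\in\R^3$, let $k_0=0$, and let $\bar\xi$ be obtained by conjugating all the $\zeta_j$. Let $\mu_n$ be the product of the counting measure in the $\zeta_j$ with $T^{n+1}\prod_{j=1}^nw(k_j-k_{j-1})\,dk_j$. Define
$$m_\xi(p)=G_{\zeta_n}(p-k_n)\cdots G_{\zeta_1}(p-k_1)G_{\zeta_0}(p),\qquad S_\xi=e^{-ik_n\cdot x}\,m_\xi(-i\nabla).$$
The function $m_\xi$ is supported in $\bigcap_j(B+k_j)$, and $S_\xi$ maps $\gH$ into itself. Commuting the plane waves through the resolvents, we find
\begin{equation}\label{ladder}
(\cL\cR)^n\cL Y=(-1)^{n+1}\int S_{\bar\xi}^*\,Y_{\zeta_n}S_\xi\,d\mu_n(\xi).
\end{equation}
In Fourier space the integrand has the kernel
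\begin{equation}\label{ladder_F}
m_{\bar\xi}(p)^*\,\widehat{Y_{\zeta_n}}(p-k_n,q-k_n)\,m_\xi(q).
\end{equation}

To measure decay, let $\cO_n$ be the family of intersections of $n$ closed balls of radii at most $\Lambda$, with $\cO_0=\{\R^3\}$. For $x\in\R^3$ and $\psi\in L^2$ with compactly supported Fourier transform, put
$$\|\psi\|_x=\sup_{n\geq0}\ \sup_{\Omega\in\cO_n}\ \sup_{y\in\R^3}\ \frac{\jb{y-x}^2}{(1+n)^2}\,\big|(\one_\Omega(-i\nabla)\psi)(y)\big|.$$
We have $\|\psi\|_{L^2}\leq C\|\psi\|_x$, and multiplication by a plane wave preserves $\|\cdot\|_x$. Let $\tn m$ be the operator norm of $m(-i\nabla)$ with respect to $\|\cdot\|_x$. It does not depend on $x$. For $\Omega\in\cO_n$, $\varphi\in C_c^\infty$ and $e\in\C^4$,
\begin{equation}\label{norm_facts}
\tn{\one_\Omega}\leq(1+n)^2,\qquad\tn\varphi\leq C\|\varphi\|_{W^{4,1}},\qquad\|\delta_xe\|_x\leq C|e|.
\end{equation}
The first bound follows from $1+n+n'\leq(1+n)(1+n')$. The second follows from $|\check\varphi|\leq C\|\varphi\|_{W^{4,1}}\kappa_0$ and $\kappa_0\ast\jb\cdot^{-2}\leq C\jb\cdot^{-2}$. The third is Lemma \ref{lem:balls}(i) of the appendix.

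The proofs of all three theorems rest on the following result, which is proved in Section \ref{sec:proof_ladder}.

\begin{prop}[{\bf Ladder diagrams}]\label{prop:ladder}
(i) There are a measurable function $M$ and constants $C$ and $\vartheta<1$ such that, for all $n\geq0$,
$$\sup_p|m_\xi(p)|+\tn{m_\xi}\leq M(\xi),\qquad\int M(\xi)^2d\mu_n(\xi)\leq C\vartheta^n.$$
(ii) Let $\omega$ be a unit vector and $\Sigma_\xi=\{k_j\pm\Lambda\omega\ |\ 0\leq j\leq n\}$. For $\mu_n$-almost every $\xi$ and all $z\in\R^3$,
$$r^2\,\check m_\xi(z-r\omega)=-\frac\Lambda{4\pi^2}\sum_{q\in\Sigma_\xi}m_\xi(q)\,e^{iq\cdot(z-r\omega)}+o(1)\qquad\text{as }r\to\infty.$$
\end{prop}

By (i), \eqref{ladder} and the Cauchy-Schwarz inequality, the series
$$\cG Y=\sum_{n\geq0}(\cL\cR)^n\cL Y$$
converges, and $\|\cG Y\|_{\gS_p}\leq C\sup_\zeta\|Y_\zeta\|_{\gS_p}$ for $1\leq p\leq\infty$. If the kernels $\widehat{Y_\zeta}$ are continuous on $B\times B$ and uniformly bounded, then each term of the series has a continuous kernel there, by dominated convergence. By \eqref{ladder_F}, $\widehat{\cG Y}$ is then continuous on $B\times B$ and
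\begin{equation}\label{G_sup}
\sup|\widehat{\cG Y}|\leq C\sup_\zeta\,\sup|\widehat{Y_\zeta}|.
\end{equation}
For a bounded operator $J$ from $\gH$ to a Hilbert space, let
$$h_J(x)=\sup\big\{\|J\psi\|\ \big|\ \psi\in\gH,\ \|\psi\|_x\leq1\big\}\leq C\|J\|.$$
Since $\|S_\xi\psi\|_x\leq M(\xi)\|\psi\|_x$, we also obtain from \eqref{ladder} and \eqref{norm_facts} that
\begin{align}
h_{\cG Y}(x)&\leq C\sup_\zeta h_{Y_\zeta}(x),\label{G_h}\\
|\cG(J^*A_\zeta J)(x,y)|&\leq C\sup_\zeta\|A_\zeta\|\,h_J(x)\,h_J(y).\label{G_kernel}
\end{align}
Iterating \eqref{resolvent} now gives
\begin{equation}\label{Q_formula}
Q=-\cG(\Pi V\Pi)+\Qnl,\qquad\Qnl:=\cG(WG^W_\zeta W).
\end{equation}
As $W\in\gS_2$, we have $\Qnl\in\gS_1$, and its density $\rnl$ is integrable.

\paragraph{Step 3. The screened Coulomb kernel.}
Let $Q_\delta=\cG(\delta_0\delta_0^*)$ and $\chi=\rho_{Q_\delta}$. Since $h_{\delta_0^*}(x)\leq\jb x^{-2}$, \eqref{G_kernel} gives $|\chi|\leq C\kappa_0$. The Fourier kernel of $\delta_0\delta_0^*$ is the identity matrix on $B\times B$. Hence, by \eqref{ladder_F} and \eqref{rho_hat}, for $f\in L^2$,
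\begin{equation}\label{lin_resp}
\widehat{\cG(\Pi f\Pi)}(p,q)=\widehat f(p-q)\,\widehat{Q_\delta}(p,q),\qquad\rho_{\cG(\Pi f\Pi)}=\chi\ast f.
\end{equation}
By \eqref{matsubara}, $-T\sum_\zeta G_\zeta(p)^2=\ell(p)$. It follows that
\begin{equation}\label{chi0}
\widehat{Q_\delta}(p,p)=\ell(p)\Gamma(p),\qquad\widehat\chi(0)=\chi_0.
\end{equation}
On $\gS_2$, $\cL$ is the function $-(g(t)-g(t'))/(t-t')$ of the operators of left and right multiplication by $\cD$. So $\cL\geq c>0$. As $\cR\geq0$, each term $(\cL\cR)^n\cL$ is non-negative, and $\cG\geq c$. By \eqref{lin_resp} and \eqref{HS_pot}, the continuous function $\widehat\chi$ is non-negative. It vanishes for $|k|\geq2\Lambda$.

Since $\rho_Q=-\chi\ast V+\rnl$, the last equation in \eqref{scf} becomes
\begin{equation}\label{V_formula}
V=\Phi\ast(\rnl-\nu),\qquad\widehat\Phi(k)=\Big(\frac{|k|^2}{4\pi\alpha}+\widehat\chi(k)\Big)^{-1}.
\end{equation}
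We claim that $|\Phi|\leq C\kappa$. Let $\cW$ be the Banach space with norm $\|f\|_\cW=\sup|f|/\kappa$. The function $\kappa$ is integrable and radially decreasing, and $\kappa(x/2)\leq16\kappa(x)$. Hence
\begin{equation}\label{algebra}
\|f\ast f'\|_\cW\leq16\big(\|f\|_\cW\|f'\|_{L^1}+\|f\|_{L^1}\|f'\|_\cW\big),
\end{equation}
and $\cW$ is a convolution algebra. Let $\chi_*=\max\widehat\chi$, let $\Phi_0$ be the Yukawa potential with $\widehat{\Phi_0}=(|k|^2/(4\pi\alpha)+\chi_*)^{-1}$, and let $f=\chi_*\Phi_0-\Phi_0\ast\chi\in\cW$. Because $\widehat\chi\geq0$ and $\widehat\chi(0)>0$, we have $\widehat f\geq0$ and $\max\widehat f<1$. The spectral radius of $f$ in $L^1$ is $\max\widehat f$. We now use Brandenburg's argument \cite{Bran}. Applying \eqref{algebra} to $f^{\ast n}\ast f^{\ast n}$ and taking $n$-th roots shows that the spectral radius in $\cW$ is not larger. Therefore
\begin{equation}\label{Phi_series}
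\Phi=\sum_{n\geq0}\Phi_0\ast f^{\ast n}
\end{equation}
converges in $\cW$, which proves the claim.

In particular $V\in L^1$. Thus $\Pi V\Pi\in\gS_1$, and $Q\in\gS_1$ by \eqref{Q_formula}. Evaluating $|k|^2\widehat V=4\pi\alpha(\widehat{\rho_Q}-\widehat\nu)$ at $k=0$ gives $\tr Q=\int\nu$.

\paragraph{Step 4. Pointwise bounds.}
In this step the constants depend on the solution. We first prove that
\begin{equation}\label{h_bound}
h_Q^2+h_W^2\leq C\big(\kappa_0+\kappa_0\ast V^2\big).
\end{equation}
Clearly $h_{\Pi V\Pi}^2\leq\kappa_0\ast V^2$. Since $\|U_l^*\psi\|_x\leq4\|\psi\|_x$, we have $h_{\cR Q}\leq4\|w\|_{L^1}h_Q$. So it is enough to bound $h_Q$. With $A_\zeta=WG^W_\zeta$, \eqref{Q_formula} and \eqref{G_h} give
\begin{equation}\label{h_first}
h_Q\leq Ch_{\Pi V\Pi}+C\sup_\zeta h_{A_\zeta\cR Q}.
\end{equation}
Let $0<\epsilon<1$ and write $w=w'+w''$ with $w'\in C_c^\infty$ and $\|w''\|_{L^1}\leq\epsilon$. Correspondingly,
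\begin{equation}\label{split}
\cR Q=\Pi R'\Pi+\cR''Q,\qquad R'=\int w'(l)\,e^{il\cdot x}Qe^{-il\cdot x}dl,\qquad h_{\cR''Q}\leq4\epsilon h_Q.
\end{equation}
The kernel of $R'$ is $v(y-z)Q(y,z)$, where $v$ is a Schwartz function. If $\psi\in\gH$ and $\|\psi\|_x\leq1$, we thus have
$$\|R'\psi\|_{L^2}\leq4(\|w\|_{L^1}+1)\,h_Q(x),\qquad|(R'\psi)(y)|\leq C_\epsilon\jb{y-x}^{-2}.$$
The operators $A_\zeta$ are compact and $\|A_\zeta\|\leq\|W\|/|\zeta|$. So there is an $L$ such that $\|A_\zeta\one(|y|>L)\|\leq\epsilon$ for all $\zeta$. We use the first bound on $R'\psi$ in the region $|y|>L$ and the second one in $|y|\leq L$. This yields
$$h_{A_\zeta\cR Q}(x)\leq C\epsilon\,h_Q(x)+C_\epsilon\jb x^{-2},$$
with $C$ independent of $\epsilon$. As $h_Q(x)$ is finite, the first term can be absorbed in \eqref{h_first} for small $\epsilon$. This proves \eqref{h_bound}.

By \eqref{G_kernel}, $|\rnl|\leq Ch_W^2$. Let $F=\kappa_0+\kappa\ast|\nu|$. Since $\kappa\ast\kappa_0\leq C\kappa_0$, \eqref{V_formula} and \eqref{h_bound} give
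\begin{equation}\label{V_ineq}
|V|\leq C_1F+C_1\,\kappa_0\ast V^2.
\end{equation}
We have $\kappa_0^2\ast\kappa^2\leq C\kappa_0^2$. For $0\leq\varphi\in L^2$, the Cauchy-Schwarz inequality then shows that $\int\kappa_0(x-z)\varphi(z)\kappa(z-y)dz\leq C\|\varphi\|_{L^2}\kappa_0(x-y)$. As $\kappa_0\leq\kappa$, it follows that
\begin{equation}\label{CS}
\kappa_0\ast(\varphi F)\leq C\|\varphi\|_{L^2}F_0\leq C\|\varphi\|_{L^2}F.
\end{equation}
Consider the positivity preserving operator $\mathcal A\varphi=C_1\kappa_0\ast(\one(|x|>L)|V|\varphi)$. Since $V\in L^2$, for $L$ large we have $\mathcal AF\leq F/2$ by \eqref{CS}, and $\|\mathcal A\|_{L^2\to L^2}\leq1/2$ by Young's inequality. The part $|x|\leq L$ of $V^2$ contributes at most $C\kappa_0$ to \eqref{V_ineq}, so $|V|\leq C_2F+\mathcal A|V|$. Iteration gives $|V|\leq2C_2F$, the first bound in \eqref{main_bound}.

Using \eqref{CS} with $\varphi=|V|$ in \eqref{h_bound}, we get
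\begin{equation}\label{h_final}
h_Q^2+h_W^2\leq CF_0.
\end{equation}
For $J=|V|^{1/2}\Pi$ we have $h_J^2\leq\kappa_0\ast|V|\leq CF_0$. The second bound in \eqref{main_bound} follows by applying \eqref{G_kernel} to both terms of \eqref{Q_formula}.

\paragraph{Step 5. Continuity in momentum space.}
A Hilbert-Schmidt operator $J$ defined on $\gH$ can be written as
$$J\psi=(2\pi)^{-3}\int_BJ[q]\,\widehat\psi(q)\,dq,$$
where $J[q]$ acts on $\C^4$ and is square integrable in $q$. One may think of $J[q]$ as $J$ applied to $e^{iq\cdot x}$. The Fourier kernel of $J^*AJ$ is $J[p]^*AJ[q]$. For $q\in B$ we have
\begin{equation}\label{columns}
(\Pi V\Pi)[q]=\Pi(Ve^{iq\cdot x}),\qquad(\cR Q)[q]=\int_Bw(q-q')\,U_{q-q'}\,Q[q']\,dq'.
\end{equation}
The first equality in \eqref{resolvent} gives $\|Q[q]\|\leq C\|W[q]\|$. So the function $\varphi(q)=\|Q[q]\|$ satisfies $\varphi\leq C(\|V\|_{L^2}+w\ast\varphi)$ on $B$. Convolution with $w\in L^{4/3}$ maps $L^2$ to $L^4$ and $L^4$ to $L^\infty$. Therefore
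\begin{equation}\label{col_bound}
\|Q[q]\|+\|W[q]\|\leq C\big(\|V\|_{L^2}+\|Q\|_{\gS_2}\big),
\end{equation}
with $C$ independent of the solution. By \eqref{columns}, $q\mapsto W[q]$ is now continuous on $B$, because translations are continuous in $L^1$ and $U_l$ is strongly continuous. Hence $\widehat{\Qnl}$ is continuous on $B\times B$, and so is
\begin{equation}\label{Q_hat}
\widehat Q(p,q)=\widehat{\Qnl}(p,q)-\widehat V(p-q)\,\widehat{Q_\delta}(p,q).
\end{equation}
Theorem \ref{thm:bound} is proved.\qed

\subsection{Proof of Theorem \ref{thm:tail}}

By \eqref{Phi_series}, $\Phi-\Phi_0=\Phi\ast f$ is a convolution of two $L^2$ functions, hence continuous. So \eqref{V_formula} defines a continuous function for large $|x|$.

Fix $\omega$, and write $x=r\omega+y$ throughout this proof. Let $\varphi\in L^1$ be $O(|x|^{-4})$ at infinity. We say that $\varphi$ \emph{has a tail} if there are numbers $c_j(\varphi)$ such that, for every fixed $y$,
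$$r^4\varphi(x)=\sum_{j=-1}^1c_j(\varphi)\,e^{2ij\Lambda\omega\cdot x}+o(1)\qquad\text{as }r\to\infty.$$
Averaging in $r$ shows that $|c_j(\varphi)|\leq\limsup_{|z|\to\infty}|z|^4|\varphi(z)|$. Hence the elements of $\cW$ which have a tail form a closed subspace, on which the $c_j$ are continuous. If $\varphi$ and $\varphi'$ have tails, then so does $\varphi\ast\varphi'$, and
\begin{equation}\label{leibniz}
c_j(\varphi\ast\varphi')=c_j(\varphi)\,\widehat{\varphi'}(2j\Lambda\omega)+\widehat\varphi(2j\Lambda\omega)\,c_j(\varphi').
\end{equation}
To see this, apply dominated convergence to $r^4\int\varphi(x-z)\varphi'(z)dz$ on the two regions $|z|\leq L$ and $|x-z|\leq L$. For large $r$ the rest is at most $C\int_{|z|>L}(|\varphi|+|\varphi'|)$, and we let $L\to\infty$.

For an operator $Y$ whose Fourier kernel is continuous on $B\times B$, let
\begin{align*}
\tau_0(Y)&=\frac{\Lambda^2\Gamma_\Lambda}{16\pi^4}\sum_\pm\tr_{\C^4}\widehat Y(\pm\Lambda\omega,\pm\Lambda\omega),\\
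\tau_{\pm1}(Y)&=\frac{\Lambda^2}{16\pi^4}\tr_{\C^4}\widehat Y(\pm\Lambda\omega,\mp\Lambda\omega).
\end{align*}

\begin{lemma}\label{lem:tail}
The functions $\chi$ and $\rnl$ have tails, with $c_j(\chi)=\tau_j(Q_\delta)$ and $c_j(\rnl)=\tau_j(\Qnl)$.
\end{lemma}

\begin{proof}
Both operators have the form $\cG Y$ with $Y_\zeta=J^*A_\zeta J$. Here $(J,A_\zeta)$ is $(\delta_0^*,1)$ in the first case and $(W,G^W_\zeta)$ in the second. In both cases $J[q]$ is continuous and $h_J\leq C\jb\cdot^{-2}$. For $J=W$ the latter is \eqref{h_final}, since now $F_0\leq C\kappa_0$.

We claim that for almost every $\xi$,
\begin{equation}\label{J_limit}
r^2JS_\xi\delta_x=-\frac\Lambda{4\pi^2}\sum_{q\in\Sigma_\xi}e^{-iq\cdot x}J[q-k_n]\,m_\xi(q)+o(1)
\end{equation}
in norm. The matrix function $S_\xi\delta_x$ is $z\mapsto e^{-ik_n\cdot z}\check m_\xi(z-x)$. By Proposition \ref{prop:ladder},
$$\psi_r(z):=r^2(S_\xi\delta_x)(z)+\frac\Lambda{4\pi^2}\sum_{q\in\Sigma_\xi}e^{-iq\cdot x}e^{i(q-k_n)\cdot z}m_\xi(q)$$
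tends to zero pointwise, and $|\psi_r(z)|\leq C(1+r^2\jb{z-x}^{-2})\leq C\jb z^2$. For $J=\delta_0^*$ we just take $z=0$. For $J=W$ we use the splitting \eqref{split}. The error in \eqref{J_limit} coming from $\Pi V\Pi-\Pi R'\Pi$ is
$$\Pi\Big(V\psi_r-\int v(\cdot-z)\,Q(\cdot,z)\,\psi_r(z)\,dz\Big).$$
It tends to zero in $L^2$ by dominated convergence, because $\jb z^2V\in L^2$ and $|Q(z',z)|\leq C\jb{z'}^{-2}\jb z^{-2}$. The operator $\cR''Q$ contributes at most $C\epsilon$ to the left side of \eqref{J_limit}, by \eqref{split} and \eqref{h_final}. It contributes at most $C\epsilon$ to the right side, by \eqref{columns} and \eqref{col_bound}. Since $\epsilon$ is arbitrary, \eqref{J_limit} holds.

By \eqref{ladder},
$$\rho_{\cG Y}(x)=\sum_n(-1)^{n+1}\int\tr_{\C^4}\big((JS_{\bar\xi}\delta_x)^*A_{\zeta_n}JS_\xi\delta_x\big)\,d\mu_n.$$
The left side of \eqref{J_limit} and the sum on its right side are bounded by $C(n+1)M(\xi)$, uniformly in $r$. Proposition \ref{prop:ladder}(i) and dominated convergence show that $r^4\rho_{\cG Y}(x)$ equals, up to $o(1)$,
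$$\frac{\Lambda^2}{16\pi^4}\sum_n(-1)^{n+1}\!\int\!\sum_{p,q\in\Sigma_\xi}\!e^{i(p-q)\cdot x}\tr_{\C^4}\!\big(m_{\bar\xi}(p)^*\widehat{Y_{\zeta_n}}(p-k_n,q-k_n)m_\xi(q)\big)d\mu_n .$$
This expression converges absolutely. Let $p\in\{k_j\pm\Lambda\omega\}$ and $q\in\{k_{j'}\pm\Lambda\omega\}$. There are three kinds of terms.

If $j\neq j'$, the integrand contains the factor $e^{ir\omega\cdot(k_j-k_{j'})}$. The integral tends to zero by the Riemann-Lebesgue lemma.

If $j=j'$ and $p\neq q$, then $|p-q|=2\Lambda$. Both points lie in all the balls $B+k_i$ only if all the $k_i$ coincide. So only $n=0$ contributes, with the value $e^{\pm2i\Lambda\omega\cdot x}\tau_{\pm1}(\cL Y)$. For the same reason, \eqref{ladder_F} gives $\tau_{\pm1}(\cL Y)=\tau_{\pm1}(\cG Y)$.

If $p=q=k_j\pm\Lambda\omega$, let $q_i=p-k_i$. Then $q_j=\pm\Lambda\omega$, and we take the other $q_i$ as variables of integration; the Jacobian is one. The trace is
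$$\tr_{\C^4}\big(G_{\zeta_0}(q_0)\cdots G_{\zeta_n}(q_n)\,\widehat{Y_{\zeta_n}}(q_n,q_n)\,G_{\zeta_n}(q_n)\cdots G_{\zeta_0}(q_0)\big).$$
By cyclicity, the successive sums over $\zeta_0,\dots,\zeta_{j-1}$, each with its factor $-T$, produce the scalars $\ell(q_0),\dots,\ell(q_{j-1})$. Integrating these over $q_0,\dots,q_{j-1}$ gives $\Gamma_j(q_j)$. The remaining variables give the trace of the Fourier kernel of $(\cL\cR)^{n-j}\cL Y$ at $(q_j,q_j)$. Summing over $j\geq0$, $n-j\geq0$ and the two signs, we obtain $\tau_0(\cG Y)$.
\end{proof}

We can now conclude. In the following formulas, all Fourier transforms of functions are evaluated at $2j\Lambda\omega$. The tails of $\Phi_0$ and $\nu$ are zero. By \eqref{Phi_series} and \eqref{leibniz}, $\Phi$ has a tail, and
$$c_j(\Phi)=-\widehat{\Phi_0}^{\,2}\sum_{n\geq1}n\widehat f^{\,n-1}c_j(\chi)=-\widehat\Phi^{\,2}c_j(\chi).$$
From \eqref{V_formula}, \eqref{leibniz}, Lemma \ref{lem:tail} and \eqref{Q_hat} we deduce that
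$$c_j(V)=\widehat\Phi\,\big(c_j(\rnl)-\widehat V\,c_j(\chi)\big)=\widehat\Phi\,\tau_j(Q).$$
Since $\widehat\Phi(0)=1/\chi_0$ and $\widehat\Phi(\pm2\Lambda\omega)=\pi\alpha/\Lambda^2$, this is \eqref{tail_V}. In the same way, $\rho_Q=\rnl-\chi\ast V$ gives $c_j(\rho_Q)=(1-\widehat\chi\,\widehat\Phi)\,\tau_j(Q)$. The first factor is $0$ for $j=0$ and $1$ for $j=\pm1$, which proves \eqref{tail_rho}.\qed

\subsection{Proof of Theorem \ref{thm:opt}}

We begin with (ii). The minimum of $\cF_{t\nu}$ is at most $0$. By \eqref{coercive}, $\|Q\|_{\gS_2}$ and $\|\rho_Q-t\nu\|_\cC$ are $O(t)$. By Step 1 above, so is $\|V\|_{L^2}$. Then \eqref{col_bound} and \eqref{G_sup} give $\sup|\widehat{\Qnl}|=O(t^2)$. From \eqref{rho_hat} and \eqref{V_formula} we get $\widehat V(0)=-Zt/\chi_0+O(t^2)$. The result follows from \eqref{Q_hat} and \eqref{chi0}.

We turn to (i). Since $\widehat{\rho_Q}(2\Lambda\omega)=0$, formula \eqref{Q_hat} reads
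\begin{equation}\label{b_formula}
b(\omega)=\tr_{\C^4}\widehat{\Qnl}(\Lambda\omega,-\Lambda\omega)+\frac{\pi\alpha}{\Lambda^2}\,b_\delta\,\widehat\nu(2\Lambda\omega),
\end{equation}
where $b_\delta=\tr_{\C^4}\widehat{Q_\delta}(\Lambda\omega,-\Lambda\omega)$. Only the term $n=0$ of the ladder series contributes to $b_\delta$. If $P_t$ and $P'_{t'}$ are the spectral projections of the matrices $\cD(\Lambda\omega)$ and $\cD(-\Lambda\omega)$, then
$$b_\delta=-\sum_{t,t'}\frac{g(t)-g(t')}{t-t'}\,\tr_{\C^4}(P_tP'_{t'})>0,$$
where the quotient means $g'(t)$ for $t=t'$.

The first term in \eqref{b_formula} is stable under perturbations of $\nu$ which are small in $\cC$ only. More precisely, let $\nu_n,\nu\in\cC\cap L^1$ with $\nu_n\to\nu$ in $\cC$, and let $\gamma_n$ minimize $\cF_{\nu_n}$. We claim that there is a minimizer $\gamma$ of $\cF_\nu$ such that, along a subsequence,
\begin{equation}\label{stability}
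\widehat{Q_{n,\rm nl}}\to\widehat{\Qnl}\qquad\text{uniformly on }B\times B.
\end{equation}
By \eqref{coercive} the densities $\rho_{Q_n}$ are bounded in $\cC$, so $(\gamma_n)$ is a minimizing sequence for $\cF_\nu$. Take the subsequence given by Proposition \ref{prop:min}. The $W_n$ are uniformly bounded, so $W_n\to W$ in $\gS_2$ by \eqref{lip}. Then $V_n\to V$ in $L^2$, by \eqref{V_L2} applied to differences. The functions $Q_n[\cdot]$ converge in $L^2(B)$ and are uniformly bounded by \eqref{col_bound}, so they converge in $L^4(B)$. By \eqref{columns}, $W_n[q]\to W[q]$ uniformly. Now \eqref{G_sup} gives \eqref{stability}.

Let $\mathcal U$ be the set in (i). By \eqref{b_formula} and \eqref{stability}, its complement is closed in $\cC\cap L^1$. To prove density, note that $\nu\mapsto\min\cF_\nu$ is concave and locally bounded, hence continuous, on the separable Banach space $\cC\cap L^1$. By Mazur's theorem \cite[Thm.~1.20]{Phelps}, such a function is G\^ateaux differentiable on a dense set. It suffices to show that each point $\nu$ of this set lies in the closure of $\mathcal U$.

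The derivative at $\nu$ equals $-\alpha D(\cdot,\rho_Q)$ for every minimizer, so all minimizers have the same density. By \eqref{rho_hat} and the continuity of $\widehat Q$,
$$b(\omega)=\lim_{t\uparrow2\Lambda}\frac{(2\pi)^3\,\widehat{\rho_Q}(t\omega)}{|B\cap(B+t\omega)|}.$$
Hence they all have the same $b(\omega)$. If it is not zero, then $\nu\in\mathcal U$. If it is zero, take $0\leq\varphi\in C_c^\infty$ with $\int\varphi=1$, take $\epsilon>0$, and let
$$\nu_n(x)=\nu(x)+\epsilon\,n^{-3}\varphi(x/n)\cos(2\Lambda\omega\cdot x).$$
Then $\|\nu_n-\nu\|_{L^1}\leq\epsilon$, $\nu_n\to\nu$ in $\cC$, and $(\widehat{\nu_n}-\widehat\nu)(2\Lambda\omega)\to\epsilon/2$. By \eqref{b_formula} and \eqref{stability}, for any choice of minimizers of $\cF_{\nu_n}$ the amplitudes $b_n(\omega)$ converge to $\pi\alpha b_\delta\epsilon/(2\Lambda^2)\neq0$. So $\nu_n\in\mathcal U$ for large $n$. As $\epsilon$ is arbitrary, this ends the proof.\qed

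\subsection{Proof of Proposition \ref{prop:ladder}}\label{sec:proof_ladder}

We only know that $\cD$ is absolutely continuous in the radial variable up to $\partial B$. We therefore write each resolvent as a polynomial plus a small superposition of characteristic functions of balls.

On $B$ we have $G_\zeta=(\cD+\zeta)/(|\cD|^2+|\zeta|^2)$. Its matrix norm is
$$N_\zeta=(|\cD|^2+|\zeta|^2)^{-1/2},\qquad\text{and}\qquad T\sum_\zeta N_\zeta^2=\frac1{2K}$$
by \eqref{matsubara}. The matrix $|\zeta|G_\zeta(p)$ is a combination of $1$, $\beta$ and $\alp\cdot p$, with coefficients depending on $|p|$. These coefficients belong to $W^{1,1}(0,\Lambda)$ by Proposition \ref{prop:vac}. They converge in that space as $\zeta\to\pm i\infty$, so they form a relatively compact set. Hence they can be approximated to any given accuracy by finitely many even polynomials. For a remainder $\varphi$ we write
$$\varphi(|p|)\one_B(p)=\varphi(\Lambda)\one_B(p)-\int_0^\Lambda\varphi'(t)\,\one(|p|\leq t)\,dt.$$
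For each $\epsilon>0$ we obtain a finite set $\mathcal P$ of matrix-valued polynomials and complex measures $\sigma_\zeta$ on $\mathcal P\times(0,\Lambda]$ such that
\begin{equation}\label{G_rep}
G_\zeta(p)=\int P(p)\,\one(|p|\leq t)\,d\sigma_\zeta(P,t)\qquad\text{for all }p\in\R^3.
\end{equation}
The measure $|\zeta|\sigma_\zeta$ is the sum of a unit mass at some point $(P_\zeta,\Lambda)$ and of a measure of total variation at most $\epsilon$, carried by $P\in\{1,\beta,\alp\cdot p\}$. It is absolutely continuous in $t$ on $(0,\Lambda)$. Multiplying these formulas gives
\begin{equation}\label{m_rep}
m_\xi(p)=\int P_n(p-k_n)\cdots P_0(p)\,\one_\Omega(p)\prod_{j=0}^nd\sigma_{\zeta_j}(P_j,t_j),
\end{equation}
where $\Omega=\bigcap_j\{|p-k_j|\leq t_j\}\in\cO_{n+1}$.

\medskip\noindent\emph{Proof of (i).}
By \eqref{gap}, there is a $\theta\in(0,1)$ such that $w\ast u<2\theta Ku$ on $B$. Let $B'=\{|q|\leq\Lambda+\delta\}$ with $0<\delta<1$. We extend $u$, $K$ and $N_\zeta$ to $B'$ by their values at the nearest point of $B$. For small $\delta$, by continuity,
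\begin{equation}\label{super}
\int_{B'}w(q-q')\,u(q')\,dq'\leq2\theta K(q)u(q)\qquad\text{for all }q\in B'.
\end{equation}
For $P\in\mathcal P$ and $q\in B'$, let $|P|_q=\delta+\sup_{|p-q|\leq\delta}|P(p)|$. On $B$ we have $|P_\zeta|\leq|\zeta|N_\zeta+C\epsilon$. Hence $|P_\zeta|_q\leq|\zeta|N_\zeta(q)+C\epsilon+C_\epsilon\delta$. Moreover $|\zeta|N_\zeta$ is bounded below by a positive constant. If $\delta$ is small enough in terms of $\epsilon$, it follows that
\begin{equation}\label{sigma_bound}
\int|P|_q\,d|\sigma_\zeta|(P,t)\leq(1+C_0\epsilon)N_\zeta(q)\qquad\text{for all }\zeta\text{ and all }q\in B',
\end{equation}
with $C_0$ independent of $\epsilon$. We fix $\epsilon$ so that $(1+C_0\epsilon)^2\theta<1$, and then $\delta$ so that \eqref{super} and \eqref{sigma_bound} hold.

Take a finite smooth partition of unity on $B$, whose elements are supported in balls of radius $\delta$ with centers in $B$. It is enough to prove (i) for $\eta m_\xi$, where $\eta$ is one of these functions. Let $q_0$ be the center of its ball and $q_j=q_0-k_j$. Then $\eta m_\xi=0$ unless all the $q_j$ belong to $B'$. In that case, on the support of $\eta$, the factor $P_j(p-k_j)$ is bounded by $|P_j|_{q_j}$. Its derivatives up to order four are bounded by $C|P_j|_{q_j}$, because $\mathcal P$ is finite and $|P_j|_{q_j}\geq\delta$. In a derivative of order at most four of the product, at most four factors are differentiated. Therefore
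$$\big\|\eta\,P_n(\cdot-k_n)\cdots P_0\big\|_{W^{4,1}}\leq C(n+2)^4\prod_{j=0}^n|P_j|_{q_j},$$
with $C$ independent of $n$. The same bound holds for the supremum norm. By \eqref{m_rep}, \eqref{norm_facts} and \eqref{sigma_bound},
$$\sup|\eta m_\xi|+\tn{\eta m_\xi}\leq C(n+2)^6(1+C_0\epsilon)^n\prod_{j=0}^nN_{\zeta_j}(q_j)\one_{B'}(q_j).$$
The integral of the square of the last product with respect to $\mu_n$ is
$$\frac1{2K(q_0)}\int_{(B')^n}\prod_{j=1}^n\frac{w(q_{j-1}-q_j)}{2K(q_j)}\,dq_1\cdots dq_n.$$
We bound $1/(2K(q_n))$ by $Cu(q_n)$ and apply \eqref{super} $n$ times. The integral is thus at most $C\theta^n$. This proves (i) for any $\vartheta$ with $(1+C_0\epsilon)^2\theta<\vartheta<1$.

\medskip\noindent\emph{Proof of (ii).}
For almost every $\xi$ and all $i\neq j$, we have $k_i-k_j\notin\R\omega$ and $|k_j\pm\Lambda\omega-k_i|\neq\Lambda$. Fix such a $\xi$. The measures $|\sigma_\zeta|$ have atoms only at $t=\Lambda$. Hence $|k_j\pm t_j\omega-k_i|\neq t_i$ for $i\neq j$ and almost all radii in \eqref{m_rep}. We apply Lemma \ref{lem:balls}(ii) with the amplitude $e^{ip\cdot z}P_n(p-k_n)\cdots P_0(p)$. Lemma \ref{lem:balls}(i) allows us to pass to the limit under the integral in \eqref{m_rep}.

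Consider the term coming from the point $k_j\pm t_j\omega$. It depends on $r$ only through the factor $e^{-ir(\omega\cdot k_j\pm t_j)}$. By the Riemann-Lebesgue lemma, the part $t_j<\Lambda$ of its integral tends to zero. In the part $t_j=\Lambda$, the point is $q=k_j\pm\Lambda\omega$, and \eqref{G_rep} shows that the integral equals
$$-\frac{2\pi\Lambda}{(2\pi)^3}\,m_\xi(q)\,e^{iq\cdot(z-r\omega)}.$$
Summing over $j$ and the two signs gives (ii).\qed

\appendix
\section{Appendix: Fourier Transform of an Intersection of Balls}

For a smooth convex body with positive curvature, the following asymptotic formula is classical \cite{Herz}. Our sets have edges, and we need to know how the bound depends on their number.

\begin{lemma}\label{lem:balls}
Let $\Omega=\bigcap_{j=1}^n\{|p-k_j|\leq t_j\}$ with $0<t_j\leq\Lambda$. Let $\varphi\in C_c^\infty(\R^3)$, let $\omega$ be a unit vector, and let $I(r)=\int_\Omega\varphi(p)e^{-ir\omega\cdot p}dp$.

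\smallskip\noindent
(i) We have $|\check\one_\Omega(x)|\leq Cn^2\jb x^{-2}$ and $|I(r)|\leq C_\varphi n^2\jb r^{-2}$, with constants independent of $\Omega$.

\smallskip\noindent
(ii) Assume that $k_i-k_j\notin\R\omega$ and $|k_j\pm t_j\omega-k_i|\neq t_i$ for $i\neq j$. Then, as $r\to\infty$,
$$r^2I(r)=-2\pi\sum_{j,\pm}t_j\,(\varphi\one_\Omega)(k_j\pm t_j\omega)\,e^{-ir(\omega\cdot k_j\pm t_j)}+o(1).$$
\end{lemma}

\begin{proof}
We may assume that the balls are distinct. We may also assume that $\Omega$ has interior points. Otherwise $I=0$, and under the hypothesis of (ii) none of the poles $k_j\pm t_j\omega$ belongs to $\Omega$. With $\mathbf n$ the outer normal, the divergence theorem gives
\begin{equation}\label{div}
I(r)=\frac ir\int_{\partial\Omega}\varphi\;\omega\cdot\mathbf n\;e^{-ir\omega\cdot p}dS-\frac ir\int_\Omega(\omega\cdot\nabla\varphi)\,e^{-ir\omega\cdot p}dp.
\end{equation}
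On the $j$-th sphere, we use the height $h=\omega\cdot\mathbf n\in[-1,1]$ and the longitude $\theta$ around $\omega$. Then $dS=t_j^2\,dh\,d\theta$ and $\omega\cdot p=\omega\cdot k_j+t_jh$. A ball meets a circle in a connected set. So, for fixed $\theta$, the set $E_\theta$ of heights for which $p\in\Omega$ is a union of at most $n$ intervals. Integrating by parts in $h$, we find that the $j$-th sphere contributes
\begin{equation}\label{meridian}
-\frac{t_j}{r^2}\int_0^{2\pi}\Big(\big[h\,\varphi\,e^{-ir\omega\cdot p}\big]_{\partial E_\theta}-\int_{E_\theta}\partial_h(h\varphi)\,e^{-ir\omega\cdot p}dh\Big)d\theta
\end{equation}
to the first term of \eqref{div}. Here $[\,\cdot\,]_{\partial E_\theta}$ is the signed sum over the endpoints of the intervals.

If $\varphi=1$ near $\Omega$, the second term of \eqref{div} vanishes, and \eqref{meridian} is bounded by $2\pi\Lambda(2n+2)/r^2$. Summing over $j$, and using $|\Omega|\leq|B|$ for small $r$, we get the bound on $\check\one_\Omega$. The bound on $I$ follows by convolution with a Schwartz function. This proves (i).

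By (i), the second term of \eqref{div} is $O(r^{-3})$. We have $|\partial_h(h\varphi)|\leq C(1-h^2)^{-1/2}$. So the integral over $E_\theta$ in \eqref{meridian} is uniformly bounded, and it tends to zero by the Riemann-Lebesgue lemma. A pole which belongs to $\Omega$ is interior to all the other balls. It is then an endpoint for every $\theta$, and it gives the term stated in (ii).

The remaining endpoints lie on the circles in which the $j$-th sphere meets the other spheres. Points of tangency concern only finitely many $\theta$ and can be ignored. Parametrize such a circle by its angle $\tau$. It avoids the poles, so $\theta$ is a smooth function of $\tau$. After a change of variables, its contribution to the $\theta$-integral in \eqref{meridian} takes the form $\int_0^{2\pi}F(\tau)e^{-ir\omega\cdot p(\tau)}d\tau$ with a bounded $F$ independent of $r$. The axis of the circle is not parallel to $\omega$, so $\omega\cdot p(\tau)=c+c'\cos(\tau-\tau_0)$ with $c'\neq0$. This integral also tends to zero by the Riemann-Lebesgue lemma.
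\end{proof}

\end{document}
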